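\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{bm}

\begin{document}
\title{Convergence of coupled Gaussian wave packets for stationary states\\ and bifurcations of dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that coupled Gaussian wave packets converge to the stable and unstable solutions of the dipolar Gross-Pitaevskii equation, and that asymptotically they outperform Fourier grids. With $n$ prescribed widths per coordinate, the errors of nondegenerate states and of generic tangent and pitchfork bifurcation points decrease at least like $\exp(-cn/\ln n)$. For no nodeless state can a Fourier grid improve on $\exp(-Cn^{2/3})$, or a fixed oscillator basis on $\exp(-Cn^{1/2})$. For self-trapped condensates with attractive $1/r$ and contact interactions we obtain the exact rate: on both branches the energy error of $N$ optimized Gaussians is $\exp[-(\pi^2+o(1))N/\ln N]$.
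\end{abstract}

\maketitle

In Bose-Einstein condensates of magnetic atoms a tunable contact interaction competes with the anisotropic dipole force (see Ref.~\cite{Lahaye} for a review). In flat traps this competition can give the cloud the shape of a red blood cell and make it collapse through an angular mode \cite{Ronen}. Rau \emph{et al.}~\cite{Rau} studied this collapse by solving the Gross-Pitaevskii equation (GPE) with up to six coupled Gaussians. They found that the ground state loses its stability in a pitchfork bifurcation before it disappears in a tangent bifurcation, and they proposed the method as an alternative to grid calculations. The method has since been developed further \cite{RauII} and used to compute the arms of the pitchfork \cite{Gut} and the transition states for thermal collapse \cite{Jung}. All these results rest on its convergence, for which, as far as we know, the only evidence is numerical.

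The rigorous theory of Gaussian expansions comes from quantum chemistry, where error bounds of the form $\exp(-c\sqrt N)$ are known for $N$ Gaussians \cite{Kutz,BCS}. Sharp constants in such laws have recently been found for model functions such as powers \cite{Sharp}. For plane waves, Canc\`es \emph{et al.}~\cite{CKL} observed numerically that complex singularities limit the convergence for a periodic one-dimensional GPE, and proved this for a related equation with a source term. In this Letter we will show that Gaussians converge almost exponentially for condensates with long-range interactions, including unstable states and bifurcation points. We will also show that the two standard discretizations cannot reach this rate.

In particle number scaled units \cite{Rau,Gut} the stationary GPE reads
\begin{equation}
(-\Delta+V_{\rm t}+\Phi)\psi=\mu\psi ,\qquad \Phi=W\psi^2 ,
\label{gpe}
\end{equation}
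with $\psi$ real and normalized. For dipolar condensates $V_{\rm t}=\gamma_x^2x^2+\gamma_y^2y^2+\gamma_z^2z^2$ with $\gamma_{x,y,z}>0$, and $W$ acts in momentum space as multiplication by
\begin{equation}
\hat W(\bm k)=8\pi a+\frac{4\pi}{3}\Big(\frac{3k_z^2}{k^2}-1\Big),
\label{dip}
\end{equation}
where $a$ is the scattering length. We also consider self-trapped ``monopolar'' condensates \cite{ODell}, for which $V_{\rm t}=0$, $\mu<0$, and $\hat W=8\pi a-8\pi/k^2$. The mean-field energy is $E[\psi]=\langle\psi|-\Delta+V_{\rm t}+\Phi/2|\psi\rangle$. Distances are measured in the norm $\|u\|_E^2=\langle u|1-\Delta+V_{\rm t}|u\rangle$. The letters $c,C$ denote positive constants which may depend on the state and may change from line to line.

The method of coupled Gaussians, which goes back to Heller \cite{Heller}, uses the trial functions
\begin{equation}
\sum_{k=1}^N c_k\, e^{-\alpha_x^kx^2-\alpha_y^ky^2-\alpha_z^kz^2}.
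\label{ansatz}
\end{equation}
Its fixed points are the stationary points of $E$, at fixed norm, with respect to the parameters that are varied. We work in a symmetry class of functions $F(t_1,\dots,t_d)$ compatible with (\ref{gpe}). The arguments are $r^2$ for $d=1$, $(x^2+y^2,z^2)$ for $d=2$, or $(x^2,y^2,z^2)$ for $d=3$. A state is called \emph{nondegenerate} if the Hessian of $E$ at fixed norm has no zero mode in its class. Its \emph{index} is the number of negative modes, so that stable states have index zero. We denote by $S_n$ the span of the $N=n^d$ Gaussians $\exp(-\sum_i\beta_{j_i}t_i)$ with the universal widths
\begin{equation}
\beta_j=n^{-2+4(j-1)/(n-1)},\qquad j=1,\dots,n .
\label{widths}
\end{equation}
We will prove three statements.

(A) \emph{Let $\psi$ be a nodeless, spherically symmetric monopolar state with $a\le0$. Its distance from the functions (\ref{ansatz}), with arbitrary complex weights and widths, is}
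\begin{equation}
\exp\Big[-\Big(\frac{\pi^2}{2}+o(1)\Big)\frac{N}{\ln N}\Big].
\label{sharp}
\end{equation}
\emph{Suppose that $\psi$ is also nondegenerate, stable or not. Let $E_N$ be the infimum of $E$ over all normalized sums of $N$ real isotropic Gaussians which lie in a small fixed neighborhood of $\psi$ and are stationary in the weights. Then}
\begin{equation}
E_N-E[\psi]=\exp\big[-(\pi^2+o(1))N/\ln N\big].
\label{sharpE}
\end{equation}

(B) \emph{Let $\psi$ be a nondegenerate dipolar or monopolar state in one of the above classes. For large $n$ there is exactly one stationary point $\psi_n$ in $S_n$ near $\psi$. It has the same index as $\psi$, and}
\begin{equation}
\begin{split}
\|\psi_n-\psi\|_E&\le Ce^{-cn/\ln n},\\
0\le E[\psi_n]-E[\psi]&\le Ce^{-2cn/\ln n}.
\end{split}
\label{rate}
\end{equation}
\emph{If instead $\psi$ is a generic tangent or pitchfork bifurcation point at $a=a_{\rm cr}$, the problem in $S_n$ has a bifurcation of the same type and orientation, with the same indices on all branches, within $Ce^{-2cn/\ln n}$ of $a_{\rm cr}$.}

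(C) \emph{Let $\psi$ be any nodeless dipolar state. Approximate it by $n^3$ Fourier modes in a centered box of fixed shape and arbitrary $n$-dependent size, and by zero outside. Then the $L^2$ error exceeds $\exp(-Cn^{2/3})$ for infinitely many $n$. With the lowest $n$ states per coordinate of a fixed harmonic oscillator it exceeds $\exp(-Cn^{1/2})$ for infinitely many $n$.}

Three tools are needed. The first is a reduction to finitely many variables, in the spirit of Brezzi, Rappaz, and Raviart \cite{BRR}. Stationary states are the critical points in $(u,\mu)$ of the polynomial $\mathcal A=E[u]-\mu(\int u^2-1)$, which we extend holomorphically to complex arguments. At $\psi$ its Hessian in $u$ is the sum of a coercive and a compact form. It is therefore coercive on the space $X_0$ of functions orthogonal to $e_1,\dots,e_K$, the states of the given class in sufficiently many shells of an isotropic oscillator.

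Let $p=(s_1,\dots,s_K,\mu,a)$ range over a small closed complex polydisc around the point $p_0$ that belongs to $\psi$. Under the constraints $\int e_ju=s_j$, $\mathcal A$ has a unique critical point $u(p)$ near $\psi$. It is holomorphic in $p$ and solves (\ref{gpe}) with an additional source $\sum_j\lambda_j(p)e_j$. The stationary states near $\psi$ are the critical points in $(s,\mu)$ of $R(p)=\mathcal A(u(p),\mu,a)$.

For a trial space $S$ put
\begin{equation}
\delta_S=\sup_p\,{\rm dist}\,(u(p),S),
\end{equation}
and call $S$ \emph{admissible} if $\delta_S$ lies below a small fixed threshold. By Cauchy's estimate the derivatives $\partial u/\partial s_j$ at $p_0$ are then close to $S$, so the constraints have a uniformly bounded right inverse on $S$. Hence $S$ contains a function which satisfies them and lies within $C\,{\rm dist}(u(p),S)$ of $u(p)$. The Hessian is uniformly coercive on $S\cap X_0$. The contraction principle thus gives a unique constrained critical point $u_S(p)$ in $S$, at a distance of the same order from $u(p)$. Let $R_S(p)$ be the corresponding value of $\mathcal A$, and $D=R_S-R$. Since $u_S-u\in X_0$, the linear term in the Taylor expansion of $\mathcal A$ vanishes, and
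\begin{equation}
\begin{split}
|D(p)|&\le C\,{\rm dist}\,(u(p),S)^2,\\
D(p)&\ge c\,{\rm dist}\,(u(p),S)^2\quad\text{for real }p .
\end{split}
\label{D}
\end{equation}
In particular, every derivative of $D$ is $O(\delta_S^2)$ on a smaller polydisc.

Let $\psi$ be nondegenerate and $d_S={\rm dist}(\psi,S)$. Using $D\ge0$ at a distance $c\,d_S/\delta_S$ from $p_0$ gives $|\nabla D(p_0)|\le C\delta_Sd_S$. The critical point of $R$ therefore moves by $O(\delta_Sd_S)$, and the critical value by $D(p_0)+O(\delta_S^2d_S^2)$. An admissible $S$ thus contains exactly one stationary point $\psi_S$ near $\psi$, and
\begin{equation}
\|\psi_S-\psi\|_E\le Cd_S,\quad
cd_S^2\le E[\psi_S]-E[\psi]\le Cd_S^2 .
\label{quasi}
\end{equation}
Note that the variational energy is an upper bound even for unstable states. The index is preserved because the eliminated directions are positive and the Hessians of $R$ and $R_S$ are close.

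At a bifurcation with one zero mode, of amplitude $\zeta$, we eliminate the other variables by the implicit function theorem. This leaves a Landau function $f(\zeta,a)$, and a function $f_S$ which differs from it, with all derivatives, by $O(\delta_S^2)$. A tangent bifurcation, $f_\zeta=f_{\zeta\zeta}=0$, is \emph{generic} if $f_{\zeta a}f_{\zeta\zeta\zeta}\ne0$. At a pitchfork the zero mode is odd under the exchange $x\leftrightarrow y$, which leaves the trap, $\psi$, and $S$ invariant, so that $f$ and $f_S$ are even in $\zeta$. It is \emph{generic} if $f_{\zeta\zeta a}f_{\zeta\zeta\zeta\zeta}\ne0$. In both cases the defining equations have a regular root. The bifurcation therefore persists, with the same signs of these coefficients, at
\begin{equation}
a_{\rm cr}^S=a_{\rm cr}+O(\delta_S^2).
\label{bif}
\end{equation}

The second tool is analytic continuation in the coordinates. For local nonlinearities results of this kind are known \cite{CN}. We use the parameter method of Angenent \cite{Ang}. Let $Z$ be the domain of $-\Delta+V_{\rm t}$, which is embedded in $H^2$ and hence in the bounded continuous functions. By its equation, $u(p)$ is holomorphic with values in $Z$. For real matrices $M$ near the identity and small real $\bm b$, consider $v(\bm r)=u(p)(M\bm r+\bm b)$. It solves the equation in which $\bm r$ is replaced by $M\bm r+\bm b$ in the trap and the source, and $\bm k$ by $\bm k'=(M^T)^{-1}\bm k$ in $\Delta$ and $W$. Since $|\bm k'\cdot\bm k'|\ge k^2/2$ also for complex $M$, this equation is holomorphic in $(v,M,\bm b,p)$ as a map into $L^2$.

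Its derivative with respect to $v\in Z$ is a Fredholm operator. We make it injective by appending equations that prescribe finitely many oscillator coefficients of $v$. A change of variables shows that the prescribed values are holomorphic in $(M,\bm b,p)$. We compose the system with a left inverse of its derivative and apply the implicit function theorem. By uniqueness, $v\in Z$ extends holomorphically to complex $M$ and $\bm b$. Evaluating $v$ at real points shows that $u(p)$ is holomorphic and uniformly bounded in a region $|{\rm Im}\,\bm r|<c(1+|{\rm Re}\,\bm r|)$.

For real $\bm r$ the comparison principle gives $|u(p)|\le Ce^{-cr}$, because ${\rm Re}(V_{\rm t}+\Phi-\mu)\ge c$ at large distances. The two-constants theorem extends this decay to a narrower complex region. Consequently there is an $\eta>0$ such that $u(p)=F(t_1,\dots,t_d)$ is holomorphic when each $t_i$ lies in $\{|t|<\eta\}\cup\{|\arg t|<3\eta\}$, and there, uniformly in $p$,
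\begin{equation}
|F|\le C\prod_ie^{-c\sqrt{|t_i|}} .
\label{sector}
\end{equation}

The third tool is a classical identity from M\"untz approximation. For distinct $\beta_1,\dots,\beta_n>0$ let
\begin{equation}
B(\alpha)=\prod_{j=1}^n\frac{\alpha-\beta_j}{\alpha+\beta_j}.
\end{equation}
Since $B(\alpha)B(-\alpha)=1$, the function with Laplace transform $B(\alpha)B(w)/(w+\alpha)$ is
\begin{equation}
\varrho_\alpha(t)=e^{-\alpha t}-\sum_jb_j(\alpha)e^{-\beta_jt},
\label{rem}
\end{equation}
where $b_j(\alpha)$ is a constant multiple of $B(\alpha)/(\alpha-\beta_j)$. We measure it in the norm
\[
\|F\|_Y^2=\int_0^\infty(1+t)^2\big(|F|^2+|F'|^2\big)\,dt ,
\]
whose $d$-fold tensor product controls $\|\cdot\|_E$. The transform of $\varrho_\alpha'$ is $B(\alpha)[w(B(w)-1)-\alpha]/(w+\alpha)$. Suppose that ${\rm Re}\,\alpha$, $|\alpha|$, and all $\beta_j$ lie between $n^{-3}$ and $n^3$. On the imaginary axis $|B|=1$, $|w(B-1)|\le2\sum_j\beta_j$, and $|B'|\le\sum_j2\beta_j/|w+\beta_j|^2$. Plancherel's theorem then gives
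\begin{equation}
\|\varrho_\alpha\|_Y\le Cn^C|B(\alpha)| .
\label{blaschke}
\end{equation}

We begin the applications with monopolar condensates and prove (A). The key fact is that $\psi$ is exactly a superposition of Gaussians with \emph{positive} weights. After rescaling, the GPE becomes
\begin{equation}
(1-\Delta)\psi=(U+g\psi^2)\psi,\qquad-\Delta U=\psi^2,
\label{mono}
\end{equation}
with $\psi>0$ and $g=|\mu a|$. Clearly $U>0$ and $U'<0$, where the prime now denotes $d/dr$. The quantity $\psi'^2+(U-1)\psi^2+g\psi^4/2$ has the derivative $-4\psi'^2/r+U'\psi^2<0$ and vanishes at infinity, so it is positive. Every critical point of $\psi(r)$ is therefore a strict maximum, and $\psi'<0$ for $r>0$.

With $t=r^2$ define $v_k=r^k(-\partial_t)^k\psi$ and $w_k=r^k(-\partial_t)^kU$, and let $L_k=-\Delta+k(k+1)/r^2$. On radial functions $r^k\partial_t^kL_0=L_kr^k\partial_t^k$. For $k\ge1$ this yields
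\begin{equation}
\begin{split}
(L_k+1-U-3g\psi^2)v_k-\psi w_k&=G_k,\\
\tfrac12L_kw_k-\psi v_k&=\tilde G_k .
\end{split}
\label{ladder}
\end{equation}
By Leibniz's rule $G_k$ and $\tilde G_k$ are polynomials with nonnegative coefficients in the $v_j,w_j$ with $j<k$, and they vanish for $k=1$.

Let $q_k(v,w)$ be the quadratic form of the left-hand side. As in Lenzmann's analysis of the angular momentum sectors \cite{Lenz}, we use the positive solution $(v_1,w_1)$ of the case $k=1$. Integration by parts gives
\begin{align*}
q_1(v,w)=\int\Big[&v_1^2\Big|\nabla\frac v{v_1}\Big|^2+\frac{w_1^2}2\Big|\nabla\frac w{w_1}\Big|^2\\
&+\psi v_1w_1\Big(\frac v{v_1}-\frac w{w_1}\Big)^2\Big]d^3r\ge0 .
\end{align*}
The larger centrifugal term makes $q_k$ strictly positive for $k\ge2$. Assume $v_j,w_j\ge0$ for $j<k$, and test (\ref{ladder}) with the negative parts $v_k^-,w_k^-$. This is permitted since $v_k$ decays exponentially and $w_k$ like $r^{-k-1}$. The result is $q_k(v_k^-,w_k^-)\le0$, so both negative parts vanish. By induction $\psi$ and $U$ are completely monotone in $t$. By Bernstein's theorem they are the Laplace transforms of finite positive measures $m$ and $m_U$ on $(0,\infty)$,
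\begin{equation}
\psi=F(r^2)=\int_0^\infty e^{-\alpha r^2}m(d\alpha).
\label{mix}
\end{equation}

We need bounds on $m$ from both sides. Analyticity at $t=0$ gives $\int\alpha^km(d\alpha)\le C^{k+1}k!$. Moreover $m([0,1/\Lambda])\le e^{t/\Lambda}F(t)$, where we insert (\ref{sector}) and take $t$ to be a small multiple of $\Lambda^2$. Hence
\begin{equation}
m([0,1/\Lambda])+m([\Lambda,\infty))\le Ce^{-c\Lambda}.
\label{tails}
\end{equation}
For the lower bound we insert (\ref{mix}) into (\ref{mono}). We use $(1-\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta}d\tau$, its analog for $(-\Delta)^{-1}$, and $e^{\tau\Delta}e^{-\beta r^2}=(\alpha/\beta)^{3/2}e^{-\alpha r^2}$ with $1/\alpha=1/\beta+4\tau$. Both measures are found to have densities,
\begin{align*}
m_U(\alpha)&=\tfrac14\alpha^{-1/2}\int_\alpha^\infty\beta^{-3/2}(m*m)(\beta)\,d\beta,\\
m(\alpha)&=\tfrac14\alpha^{-1/2}e^{-1/(4\alpha)}\kappa(\alpha),\\
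\kappa(\alpha)&=\int_\alpha^\infty\beta^{-3/2}e^{1/(4\beta)}\sigma(\beta)\,d\beta,
\end{align*}
where $\sigma=m_U*m+g\,m*m*m$. The function $\kappa$ is nonincreasing. It never vanishes, since $m>0$ on $(0,A)$ implies $m_U>0$ on $(0,2A)$ and then $m>0$ on $(0,3A)$.

For $\alpha\ge3$ we have $m\ge c\alpha^{-1/2}\kappa(\alpha)$ on $[\alpha-1,\alpha]$. It follows that $m_U\ge c\alpha^{-3}\kappa(\alpha)^2$ on $[2\alpha-3,2\alpha-2]$, and then
\[
\kappa(3\alpha-4)\ge c\alpha^{-5}\kappa(\alpha)^3 .
\]
Iteration along $\alpha=2+3^j$ gives $\kappa(2+3^j)\ge\exp(-C3^j)$. Thus
\begin{equation}
m(\alpha)\ge e^{-C(\alpha+1/\alpha)}\qquad\text{for all }\alpha>0.
\label{mlow}
\end{equation}

To attain (\ref{sharp}) we discretize (\ref{mix}) by a rational Gauss rule. Positive quadrature is an established way to construct exponential sums \cite{Koyama,Sharp}. Take $2N$ auxiliary values $\beta_j$ in geometric progression from $1/(N\ln N)$ to $N\ln N$, with logarithmic spacing $h=(1+o(1))\ln N/N$. For $\alpha\in[1/N,N]$, the $k$th value on either side of $\alpha$ contributes a factor of at most $\tanh(kh/2)$ to $|B(\alpha)|$. Such values exist for all $kh\le\ln\ln N$. Since $\int_0^\infty\ln\tanh(\xi/2)\,d\xi=-\pi^2/4$, we obtain
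\begin{equation}
\ln|B(\alpha)|\le-\big(\pi^2/2+o(1)\big)/h .
\label{Bsharp}
\end{equation}

Consider the $N$-point Gauss rule for the weight $m(\alpha)/\prod_j(\alpha+\beta_j)$ on $[1/N,N]$. It provides a positive measure $m_N$ on $N$ points which agrees with $m$, restricted to this interval, on all polynomials of degree below $2N$ divided by $\prod_j(\alpha+\beta_j)$. These functions include all $b_j(\alpha)$. They also include $1/(\alpha+\beta_1)$, which bounds the mass of $m_N$ by $CN^2$. Therefore
\[
\int_{1/N}^Ne^{-\alpha t}(m-m_N)(d\alpha)=\int_{1/N}^N\varrho_\alpha(t)\,(m-m_N)(d\alpha).
\]
Equations (\ref{blaschke}), (\ref{tails}), and (\ref{Bsharp}) now show that $N$ real isotropic Gaussians achieve the error (\ref{sharp}).

No other choice does better. For fixed $|z|\le1$ regard $\psi(x,y,z)$ as the kernel of an operator on $L^2(\mathbb R)$. Any function (\ref{ansatz}) is a kernel of rank at most $N$. Its $L^2(dx\,dy)$ distance from $\psi$ is thus at least the $(N+1)$th eigenvalue of this operator. Put $\Lambda=N/\ln^2N$, and let $|\xi\rangle$ be the normalized one-dimensional Gaussian with $\alpha=e^\xi$. By (\ref{mix}) and (\ref{mlow}) the operator is bounded below by
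\[
e^{-C\Lambda}\int_{-\ln\Lambda}^{\ln\Lambda}|\xi\rangle\langle\xi|\,d\xi .
\]
The integral has the same nonzero eigenvalues as the convolution kernel $\langle\xi|\xi'\rangle=\cosh^{-1/2}[(\xi-\xi')/2]$ on $[-\ln\Lambda,\ln\Lambda]$. The Fourier transform of this kernel is
\[
\sqrt{2/\pi}\,|\Gamma(\tfrac14+i\omega)|^2\ge c(1+|\omega|)^{-1/2}e^{-\pi|\omega|}.
\]
The right-hand side is convex and decreasing in $|\omega|$. In the span of the first $N+1$ sine modes of the interval, the mean value of $|\omega|$ is at most $\pi(N+1)/(2\ln\Lambda)$. By Jensen's inequality and the minimax principle the eigenvalue is at least
\[
cN^{-1/2}\exp\Big[-C\Lambda-\frac{\pi^2(N+1)}{2\ln\Lambda}\Big].
\]
Integration over $z$ completes the proof of (\ref{sharp}).

Equation (\ref{sharpE}) follows from (\ref{sharp}) and (\ref{quasi}) once we know that every span $S$ of isotropic Gaussians which comes close to $\psi$ is admissible. The shifts $t\to t+\tau$, $\tau\ge0$, leave $S$ invariant and do not increase $\|\cdot\|_E$. The shifted functions $F(t+\tau)$ span a dense subspace. Indeed, if a functional $\ell$ annihilates them all, then the Laplace transform of $m(\alpha)\,\ell(e^{-\alpha t})$ vanishes. By (\ref{mlow}), $\ell$ then annihilates every Gaussian and is zero. The compact family $u(p)$ is thus approximated to any accuracy $\epsilon$ by bounded combinations of finitely many shifts. This gives $\delta_S\le\epsilon+C_\epsilon d_S$ and proves (A).

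For dipolar condensates the positivity argument is not available, and we use complex widths as an intermediate step. By (\ref{quasi}) and (\ref{bif}), statement (B) follows from
\begin{equation}
\delta_{S_n}\le Ce^{-cn/\ln n},
\label{goal}
\end{equation}
which we derive from (\ref{sector}) alone.

Let first $d=1$. Rotating the path of integration to $\arg t=\mp2\eta$ continues the Laplace transform $\tilde F(w)$ of $F$ up to the rays $\arg w=\pm(\pi/2+\eta)$, with $|\tilde F|\le C/(1+|w|)$. Hence $F(t)=(2\pi i)^{-1}\int\tilde F(w)e^{wt}dw$ along these rays. On the rotated paths $|F^{(k)}|\le C^{k+1}k!$. Integrating by parts $n$ times, or expanding $e^{-wt}$ to order $n$, we find on the rays
\begin{align*}
\Big|\tilde F-\sum_{k<n}\frac{F^{(k)}(0)}{w^{k+1}}\Big|&\le\frac C{|w|}\Big(\frac{Cn}{|w|}\Big)^n,\\
\Big|\tilde F-\sum_{k<n}\frac{(-w)^k}{k!}\int_0^\infty t^kF\,dt\Big|&\le C(Cn|w|)^n .
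\end{align*}
We replace $\tilde F$ by the first sum for $|w|>n^2$ and by the second for $|w|<n^{-2}$. As $\|e^{wt}\|_Y\le C(|w|^{1/2}+|w|^{-3/2})$, this changes $F$ by at most $Cn(C/n)^n$.

Both sums are holomorphic for $w\ne0$. Their contours can therefore be deformed into arcs of radii $n^{\pm2}$ across the negative axis, on which the sums are bounded. Up to the error just found,
\[
F(t)=\int e^{-\alpha t}\,\nu(d\alpha).
\]
Here $\nu$ is a complex measure of total variation at most $Cn^2$, supported in $n^{-2}\le|\alpha|\le n^2$, $|\arg\alpha|\le\pi/2-\eta$.

For every such $\alpha$, at least $cn/\ln n$ of the widths (\ref{widths}) lie within a factor $e$ of $|\alpha|$. Each of them contributes to $|B(\alpha)|$ a factor below a constant smaller than one, and the other factors do not exceed one. By (\ref{rem}) and (\ref{blaschke}) the linear map $I_nF=\sum_je^{-\beta_jt}\int b_j\,d\nu$ satisfies
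\[
\|(1-I_n)F\|_Y\le Ce^{-cn/\ln n}.
\]
The same estimates hold for $F$ with values in a Hilbert space, so they can be applied to one variable after another. Now $1-I_n^{\otimes d}$ is a signed sum of tensor products of $1$ and $1-I_n$, each with at least one factor $1-I_n$. This gives (\ref{goal}) for $d=2,3$ and proves (B).

Optimizing the widths preserves the rate (\ref{rate}). Any trial space containing $S_{n_0}$, for one sufficiently large $n_0$, is admissible. By (\ref{quasi}), lowering the energy by varying all further widths can only reduce the energy error, which in turn controls the error of the state. For a stable state no widths need be kept fixed, since near $\psi$ the excess energy itself bounds the squared distance.

We now compare with grids and oscillator bases. Statement (C) rests on the following property of every nodeless dipolar state:
\begin{equation}
e^{s|\bm k|}\hat\psi\notin L^2\quad\text{for some finite }s .
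\label{strip}
\end{equation}
This is a nonlinear effect, and it is false for the ideal gas. The idea of the proof is borrowed from the lemma on the logarithmic derivative in Nevanlinna theory. In the complex domain $\Delta\psi/\psi$ grows much more slowly than $\psi$, and so it cannot balance a potential quadratic in $\psi$.

Comparison with Gaussians gives, for real $\bm r$,
\begin{equation}
e^{-C(1+r^2)}\le\psi(\bm r)\le Ce^{-cr^2}.
\label{gauss}
\end{equation}
Suppose that (\ref{strip}) fails. Then $\psi$ and $\Phi$ are entire, and bounded on every tube $T_s=\{\bm r+i\bm q:|\bm q|\le s\}$. Let $L(s)=\ln(3+\sup_{T_s}|\psi|)$ and $\epsilon=1/L(s)$. There are arbitrarily large $s$ with $L(s+\epsilon)\le2L(s)$, since otherwise $L$ would diverge at a finite $s$ (Borel's lemma). Fix such an $s$, and write $L=L(s)$. The letter $P$ will denote any bound of the form $C(sL)^C$ with $C$ independent of $s$.

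First we control large distances. For $|\bm q|\le s+3\epsilon/4$, consider the subharmonic function $\ln|\psi(\bm r+\tau\bm q/|\bm q|)|$ in the upper half of the disc $|\tau|\le s+\epsilon$. Seen from $\tau=i|\bm q|$, the real diameter has harmonic measure at least $c\epsilon/s$. With (\ref{gauss}) this gives $|\psi(\bm r+i\bm q)|\le C\exp(2L-c\epsilon r^2/s)$ for $r\ge4s$. Hence there is a radius $r_0\le P$ with
\begin{equation}
|\psi(\bm r+i\bm q)|\le e^{-r}\qquad\text{for }r\ge r_0 .
\label{far}
\end{equation}
The operator $W$ commutes with complex translations and is bounded on $H^2$. Cauchy's estimates thus give the rough bound $|\Phi|\le Pe^{4L}$ on $T_{s+\epsilon/2}$.

Next we improve this bound using $\Delta\psi=Q\psi$, where $Q=V_{\rm t}+\Phi-\mu$. Let $\bm z_0\in T_{s+\epsilon/4}$ with $|{\rm Re}\,\bm z_0|\le r_0+2$, and suppose that $Q_0=|Q(\bm z_0)|>1$. Within the distance $\epsilon/4$ of $\bm z_0$ we have $|Q|\le2^J$ for an integer $J\le P$. Put $\theta=\epsilon/(4J)$. Starting from $\bm z_0$, we move by at most $\theta$ whenever this more than doubles $|Q|$. After fewer than $J$ moves we stop at a point $\bm z_1=\bm r_1+i\bm q_1$, with $|Q|\le2|Q(\bm z_1)|$ in the complex ball of radius $\theta$ around it. By Schwarz's lemma $|Q|\ge Q_0/2$ in the concentric ball of radius $\theta/6$.

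In this ball $|\psi|\le2|\Delta\psi|/Q_0$. By Cauchy's estimate, the maximum of $|\psi|$ drops by at least a factor of 3 each time the radius is reduced by $6/\sqrt{Q_0}$. In the ball of radius $\theta/12$ we thus have
\[
|\psi|\le3\exp\big(2L-\theta\sqrt{Q_0}/72\big).
\]
The circle $\bm r_1+\tau\bm q_1$, $|\tau|=1$, stays in $T_{s+\epsilon}$, and a fraction of at least $c\theta/s$ of it lies in this ball. The mean value inequality and (\ref{gauss}) yield
\[
-C(1+r_1^2)\le\ln\psi(\bm r_1)\le2L+2-c\theta^2\sqrt{Q_0}/s .
\]
Therefore $Q_0\le P$, and $|\Phi(\bm z_0)|\le P$ at all points $\bm z_0$ of this part of the tube.

Finally we recover the density from the potential. By (\ref{dip}),
\[
\big[(8\pi a-4\pi/3)\Delta+4\pi\partial_z^2\big]\psi^2=\Delta\Phi .
\]
For fixed $|\bm q|\le s$, every Schwartz seminorm of this function of $\bm r$ is at most $P$. For $r\le r_0+1$ this follows from the right-hand side and Cauchy's estimates, and for larger $r$ from the left-hand side and (\ref{far}). Every nonzero differential operator with constant coefficients has a tempered fundamental solution \cite{Horm}. Convolution with it gives $|\psi^2|\le P(1+r)^C$. Together with (\ref{far}) we obtain $e^{L}\le C(sL)^C$. Thus $\sup_{T_s}|\psi|\le Cs^C$ along a sequence $s\to\infty$. By Liouville's theorem $\psi$ is a polynomial, which contradicts (\ref{gauss}) and proves (\ref{strip}).

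If the oscillator part of (C) failed, the error would be eventually smaller than $e^{-A\sqrt n}$ for every $A$. On the lowest $n^3$ oscillator states the operator $e^{s|\bm k|}$ has norm at most $C_se^{Cs\sqrt n}$, as one sees by normal ordering $e^{\pm2sk_i}$. Summing over the successive increments of the expansion would give $e^{s|\bm k|}\hat\psi\in L^2$ for all $s$, contrary to (\ref{strip}).

Suppose similarly that the grid error is eventually smaller than $\exp(-An^{2/3})$ for every $A$. By the lower bound in (\ref{gauss}) the box must contain a ball of radius $r_n=c\sqrt A\,n^{1/3}$. For large $A$ all wave numbers of the grid are then below $n^{2/3}$. Let $\chi$ be the characteristic function of the ball of radius $r_n/2$, convolved with a normalized Gaussian of unit width. By (\ref{gauss}), the product of $\chi$ and the periodically continued approximation differs from $\psi$ by at most $C\exp(-cAn^{2/3})$ in $L^2$. Its Fourier transform has norm $O(\exp(-cn^{4/3}))$ in the region $|\bm k|>2n^{2/3}$. The norm of $\hat\psi$ in that region is thus $O(\exp(-cAn^{2/3}))$ for every $A$. This again contradicts (\ref{strip}) and completes the proof of (C).

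For blood-cell shaped condensates, (B) means that a generic pitchfork with angular quantum number 2 and the subsequent tangent bifurcation are both reproduced with almost exponential accuracy. The side on which the fork arms lie and their stability are reproduced as well. Conversely, no spurious bifurcation points can accumulate at a nondegenerate state. Modes with odd angular quantum number lie outside the ansatz (\ref{ansatz}). They are included by multiplying $S_n$ by $x^iy^jz^k$ with $i,j,k\in\{0,1\}$. Each parity component of $u(p)$ is such a monomial times a function obeying (\ref{sector}), so the proof of (\ref{goal}) carries over.

Does it follow that six Gaussians are enough? It does not, because our statements are asymptotic and the constants in (B) and (C) have not been evaluated. In particular, we have not proved that the pitchfork occurs for the specific trap of Ref.~\cite{Rau}. The bound on bifurcation points refers to prescribed widths, and we have not shown that the optimum over free widths is attained. The comparison with grids counts parameters, not arithmetic operations. What is established is that Gaussian wave packets can be refined systematically on stable branches, on unstable branches, and at the onset of collapse, at a rate which Fourier grids and fixed oscillator bases cannot match.

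\begin{thebibliography}{99}
\bibitem{Lahaye} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Ronen} S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. \textbf{98}, 030406 (2007).
\bibitem{Rau} S. Rau, J. Main, P. K\"oberle, and G. Wunner, Phys. Rev. A \textbf{81}, 031605(R) (2010).
\bibitem{RauII} S. Rau, J. Main, H. Cartarius, P. K\"oberle, and G. Wunner, arXiv:1007.3182.
\bibitem{Gut} R. Gut\"ohrlein, J. Main, H. Cartarius, and G. Wunner, arXiv:1302.5615.
\bibitem{Jung} A. Junginger, M. Kreibich, J. Main, and G. Wunner, arXiv:1309.6746.
\bibitem{Kutz} W. Kutzelnigg, Int. J. Quantum Chem. \textbf{51}, 447 (1994); D. Braess, J. Approx. Theory \textbf{83}, 93 (1995).
\bibitem{BCS} M. Bachmayr, H. Chen, and R. Schneider, Numer. Math. \textbf{128}, 137 (2014); R. A. Shaw, Int. J. Quantum Chem. \textbf{120}, e26264 (2020).
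\bibitem{Sharp} \emph{Sharp Gaussian Approximation on the Line}, arXiv:2612.31705.
\bibitem{CKL} E. Canc\`es, G. Kemlin, and A. Levitt, arXiv:2206.04954.
\bibitem{ODell} D. O'Dell, S. Giovanazzi, G. Kurizki, and V. M. Akulin, Phys. Rev. Lett. \textbf{84}, 5687 (2000).
\bibitem{Heller} E. J. Heller, J. Chem. Phys. \textbf{65}, 4979 (1976); \textbf{75}, 2923 (1981).
\bibitem{BRR} F. Brezzi, J. Rappaz, and P.-A. Raviart, Numer. Math. \textbf{36}, 1 (1980); \textbf{37}, 1 (1981); \textbf{38}, 1 (1981).
\bibitem{CN} M. Cappiello and F. Nicola, Adv. Math. \textbf{229}, 1266 (2012).
\bibitem{Ang} S. B. Angenent, Proc. R. Soc. Edinburgh A \textbf{115}, 91 (1990).
\bibitem{Lenz} E. Lenzmann, Anal. PDE \textbf{2}, 1 (2009).
\bibitem{Koyama} Y. M. Koyama, arXiv:2301.08931; G. Plonka, Y. Riebe, and A. Cuyt, arXiv:2606.03855.
\bibitem{Horm} L. H\"ormander, Ark. Mat. \textbf{3}, 555 (1958).
\end{thebibliography}

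\end{document}
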